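\documentclass[12pt,twoside]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Orb}{\mathcal{O}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Coarsely dense orbits]{Coarsely dense orbits of linear semigroups: noncommuting generators and the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $S$ be a finitely generated semigroup of invertible linear operators on a finite dimensional space. Abels and Manoussos proved that coarsely dense orbits of $S$ are dense if $S$ is commutative. We prove this whenever $S$ has no free subsemigroup of rank two, and it suffices that every large vector $x$ lies within $o(|x|/(\log|x|)^A)$ of the orbit, for an explicit $A$. For commutative $S$ we find the optimal $A$ in every dimension and for every number of generators. The hypothesis on $S$ cannot be weakened to solvability: two triangular $2\times2$ matrices can generate a semigroup with a discrete coarsely dense orbit, and a polycyclic group can have a coarsely dense orbit which is not dense.
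\end{abstract}

\maketitle

\section{Introduction}

A subset $Y$ of a normed space $V$ is \textit{coarsely dense} if the function $\dist(\cdot,Y)$ is bounded on $V$. Abels and Manoussos \cite[Theorem 1.1]{AM} proved that a coarsely dense orbit of a finitely generated commutative subsemigroup of $GL(V)$ is dense when $\dim V<\infty$. Our main theorem weakens both commutativity and coarse density. Throughout, $V$ is a real normed space of finite dimension $n\geq1$. Complex spaces are included by regarding them as real ones.

\begin{theorem}\label{main}
Let $S$ be a subsemigroup of $GL(V)$ which is generated by $k$ elements and contains no free subsemigroup of rank two. Then every coarsely dense orbit of $S$ is dense. More generally, an orbit $\Orb$ of $S$ is dense as soon as
\begin{equation}\label{rate}
\dist(x,\Orb)=o\left(\frac{|x|}{(\log|x|)^{A}}\right)\qquad\text{as }|x|\to\infty,
\end{equation}
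where $A=\max\{k-1,\,2n-2\}$.
\end{theorem}

The theorem covers all finitely generated subsemigroups of virtually nilpotent linear groups. For commuting generators we determine the exact threshold. As in \cite[Theorem 3.1]{AM}, the hypothesis is then needed only in an open cone. Put
\[
m=\lceil n/2\rceil,\qquad A(n,k)=\max\Big\{0,\ k-m-1,\ \frac{k-m}{n}\Big\}.
\]

\begin{theorem}\label{sharp}
Let $n,k\geq1$ and $A=A(n,k)$.
\begin{enumerate}
\item Let $\Orb$ be an orbit of a subsemigroup $S$ of $GL(V)$ generated by $k$ commuting elements. Suppose \eqref{rate} holds for $x$ in a non-empty open cone $C$. Then $\overline{\Orb}$ is a cone containing $C$. If $V$ is complex and $S$ consists of complex linear maps, then $\Orb$ is dense.
\item There are $k$ commuting elements of $GL(V)$ which generate a semigroup with a nowhere dense orbit $\Orb$ such that
\[
\dist(x,\Orb)=O\big(|x|/(\log|x|)^{A}\big)\qquad\text{as }|x|\to\infty\text{ in }V.
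\]
For even $n$ they can be chosen complex linear.
\end{enumerate}
\end{theorem}

It is natural to ask whether the first assertion of theorem \ref{main} holds for all finitely generated linear semigroups, or at least for groups. Both statements fail, already in the metabelian case.

\begin{theorem}\label{counter}
\begin{enumerate}
\item The semigroup generated by
\[
a=\begin{pmatrix}\sqrt2&0\\0&1/\sqrt2\end{pmatrix}\quad\text{and}\quad b=\begin{pmatrix}-6&3\\0&-3\end{pmatrix}
\]
has a coarsely dense orbit in $\R^2$ which has only finitely many points in each bounded set.
\item There is a polycyclic metabelian subgroup of $GL_5(\R)$ with a coarsely dense orbit which is not dense.
\end{enumerate}
\end{theorem}

The subject goes back to Feldman \cite{Fe}, who studied coarsely dense orbits of one operator on a Banach space; see also \cite{Ma}. To our knowledge \cite{AM} is the strongest earlier result in finite dimensions. We take three ideas from that paper: to test a semigroup by homomorphisms to $\R$, to use the polynomial growth of finitely generated subsemigroups of $[0,\infty)$, and to pass from coarse density to density by applying contractions. The number $m+1$ is known to be the least number of commuting operators on $V$ with a dense orbit \cite{AM1,Sh}, and the identification of $V$ with a commutative algebra in section 4 comes from that circle of ideas. In dimension one, gaps of size $x/(\log x)^A$ are familiar from Tijdeman's work on integers composed of finitely many given primes \cite{Ti}.

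Section 2 contains a quantitative density criterion for subsemigroups of abelian Lie groups. Theorems \ref{main}, \ref{sharp} and \ref{counter} are proved in sections 3, 4 and 5, respectively. In section 6 we show that theorem \ref{main} has no version for cones, answer Question 2 of \cite{AM}, and list what remains open.

\section{A quantitative density criterion for semigroups}

In this section $G=\R^\mu\times K$, where $K$ is the product of a torus and a finite abelian group. We write $G$ multiplicatively and let $\pi:G\to\R^\mu$ be the projection. We give $G$ an invariant product metric $d$ which is Euclidean on $\R^\mu$ and flat on the torus.

\begin{theorem}\label{crit}
Let $n=\dim G\geq1$, let $S$ be the subsemigroup of $G$ generated by $s_1,\ldots,s_k$, and let
\[
A\geq\max\{0,\ k-\mu-1,\ (k-\mu)/n\}.
\]
Let $(h_T)_{T\in\R}$ be a one-parameter subgroup of $G$ and $B$ a closed ball of positive radius. Suppose that
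\[
\delta(T):=\sup_{x\in B}d(h_Tx,S)=o(T^{-A})\qquad\text{as }T\to+\infty.
\]
Then $\overline S$ is an open subgroup of $G$ and contains $B$.
\end{theorem}

The following lemma is a special case of \cite[Corollary 2.4]{AM}. We include a short proof.

\begin{lemma}\label{group}
If the convex cone generated by $\pi(s_1),\ldots,\pi(s_k)$ is $\R^\mu$, then $\overline S$ is a group.
\end{lemma}
\begin{proof}
There are $c_i>0$ with $\sum c_i\pi(s_i)=0$. The elements $g_t=\prod s_i^{\lfloor c_it\rfloor}$ stay in a compact set. Choose $t_j$ such that $t_{j+1}-t_j\to\infty$ and $g_{t_j}$ converges. Then $g_{t_{j+1}}g_{t_j}^{-1}$ tends to $1$, and it is a product of powers of the $s_i$ in which all exponents tend to $+\infty$. Hence $s_i^{-1}\in\overline S$ for every $i$.
\end{proof}

\begin{proof}[Proof of theorem \ref{crit}]
The vectors $\pi(s_i)$ span $\R^\mu$. Indeed, if a linear form $l$ vanishes on them, then $l(\pi(h_T))+l(\pi(x))\to0$ for every $x\in B$. So $l\circ\pi$ is constant on $B$ and $l=0$.

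Let $P$ be the convex cone generated by the $\pi(s_i)$. We claim that $P=\R^\mu$. Suppose not. Then the subspace $L=P\cap(-P)$ has codimension $p\geq1$. Number the generators so that $\pi(s_i)\in L$ exactly for $i\leq k_0$, and put $k_1=k-k_0$. If a non-negative combination of the $\pi(s_i)$ lies in $L$, so does each of its terms. Thus $\pi(s_1),\ldots,\pi(s_{k_0})$ generate $L$ as a convex cone, and therefore
\begin{equation}\label{k0}
k_0=\dim L=0\qquad\text{or}\qquad k_0\geq\dim L+1=\mu-p+1.
\end{equation}
Since $P/L$ is a finitely generated cone containing no line, there is a linear form $l$ which vanishes on $L$ and is positive on $\pi(s_i)$ for $i>k_0$.

Let $H$ be the closed subgroup generated by $s_1,\ldots,s_{k_0}$. Consider the elements $s=\prod s_i^{\nu_i}$ of $S$ within distance $1$ of $h_TB$. They satisfy
\begin{equation}\label{near}
\sum\nu_i\pi(s_i)=\pi(h_T)+O(1).
\end{equation}
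Applying $l$ gives $\nu_i=O(T)$ for $i>k_0$. Among these $k_1$ indices choose $p$ for which the $\pi(s_i)$ form a basis modulo $L$. Once the other $k_1-p$ exponents are fixed, \eqref{near} leaves a bounded number of possibilities for the chosen $p$ exponents. So the elements $s$ under consideration lie in $O(T^{k_1-p})$ cosets of $H$.

The group $G/H$ has dimension $q\geq p\geq 1$, because $\pi(H)\subset L$. The image of $h_TB$ in $G/H$ has positive Haar measure independent of $T$. For large $T$ it is covered by $O(T^{k_1-p})$ closed balls of radius $\delta(T)$ in the quotient metric. Hence
\begin{equation}\label{vol}
T^{k_1-p}\,\delta(T)^q\geq c>0 .
\end{equation}
If $k_0=0$, then $p=\mu$ and $q=n$, so $(k_1-p)/q=(k-\mu)/n$. Otherwise \eqref{k0} gives $(k_1-p)/q\leq k_1-p\leq k-\mu-1$. In both cases $(k_1-p)/q\leq A$, and \eqref{vol} contradicts the hypothesis. This proves the claim.

By lemma \ref{group}, $\overline S$ is a group. The image of $B$ in $G/\overline S$ has the same diameter as that of $h_TB$, and this is at most $2\delta(T)$. So $B$ lies in a single coset, and $\overline S$ is open. It then contains every $h_T$. Thus $d(x,\overline S)=d(h_Tx,\overline S)\leq\delta(T)$ for $x\in B$, which gives $B\subset\overline S$.
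\end{proof}

\section{Proof of the main theorem}

Let $S$ be generated by $s_1,\ldots,s_k$ and let $\Orb=Sv$ satisfy the hypotheses of theorem \ref{main}. We shall find contractions in $S$ whose distortion is only polynomial in the logarithm of the contraction ratio. Note first that \eqref{rate}, applied along a suitable ray, shows:
\begin{equation}\label{union}
\text{$\Orb$ is not contained in a finite union of proper subspaces of $V$.}
\end{equation}

We use the theorem of Okni\'nski and Salwa \cite{OS}: \textit{if a semigroup of invertible matrices over a finitely generated field has no free subsemigroup of rank two, then the group it generates has a nilpotent subgroup of finite index.} It applies to the group $\Gamma$ generated by $S$, since the entries of the $s_i$ generate a finitely generated field.

Let $V_\C$ be the complexification of $V$. The identity component of the Zariski closure of $\Gamma$ in $GL(V_\C)$ is nilpotent. It is therefore the direct product of a torus and a unipotent group \cite[Theorem 10.6]{Bo}. Its intersection $N$ with $\Gamma$ is a normal subgroup of $\Gamma$ with finite quotient $F=\Gamma/N$. The weight spaces of the torus give an $N$-invariant decomposition
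\[
V_\C=\bigoplus_{\chi\in\Delta}V_\chi ,
\]
where $\Delta$ is a finite set of characters $N\to\C^*$. In a suitable basis of $V_\chi$, all the operators $\chi(g)^{-1}g|_{V_\chi}$, $g\in N$, are upper triangular with diagonal entries $1$.

For a character $\chi$ of $N$ let $E_\chi$ be the space of complex linear forms $\varphi$ on $V_\C$ with $\varphi\circ g=\chi(g)\varphi$ for all $g\in N$. It is non-zero exactly when $\chi\in\Delta$. For $s\in\Gamma$ put $\chi^s(g)=\chi(sgs^{-1})$. The map $\varphi\mapsto\varphi\circ s$ takes $E_\chi$ onto $E_{\chi^s}$. In particular $F$ acts on $\Delta$.

\begin{lemma}\label{forms}
For $\chi\in\Delta$ the space $E_\chi$ is spanned by a single form $\varphi_\chi$, and $\varphi_\chi(v)\neq0$.
\end{lemma}
\begin{proof}
Suppose $\dim E_\chi\geq2$. For each coset $Ns$ there is a non-zero $\varphi\in E_\chi$ with $\varphi(sv)=0$. This form vanishes on $Nsv$, and its kernel meets $V$ in a proper subspace. This contradicts \eqref{union}. So each $E_\chi$ is a line. The union of the kernels of the $\varphi_\chi$ is $\Gamma$-invariant, hence does not contain $v$, again by \eqref{union}.
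\end{proof}

For $\chi\in\Delta$ and $x\in V$ put
\[
P_\chi(x)=\prod_{\sigma\in F}|\varphi_{\chi^\sigma}(x)|^{1/|F|}.
\]
This function is positively homogeneous of degree one, and it is smooth and positive near $v$. An element of $\Gamma$ permutes the factors up to non-zero constants. Hence $P_\chi(sx)=e^{f_\chi(s)}P_\chi(x)$ for a homomorphism $f_\chi:\Gamma\to\R$, and
\begin{equation}\label{avg}
f_\chi(g)=\frac1{|F|}\sum_{\sigma\in F}\log|\chi^\sigma(g)|\qquad\text{for }g\in N.
\end{equation}
Let $f=(f_\chi)_\chi:\Gamma\to\R^\Delta$ and $\mathbf 1=(1,\ldots,1)\in\R^\Delta$.

\begin{lemma}\label{cone}
There are $c_1,\ldots,c_k\geq0$ with $\sum c_if(s_i)=-\mathbf 1$.
\end{lemma}
\begin{proof}
Otherwise there is a linear form $l=(l_\chi)$ on $\R^\Delta$ with $l(f(S))\subset[0,\infty)$ and $l(\mathbf 1)=1$. Put $\Phi(x)=\sum l_\chi\log(P_\chi(x)/P_\chi(v))$. Then $\Phi(e^{-T}sv)=l(f(s))-T$ for $s\in S$, and $\Phi$ is smooth near $v$ with $\Phi(v)=0$. By \eqref{rate}, for each large $T$ there is $s\in S$ with $|e^{-T}sv-v|=o(T^{-A})$. So
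\[
\dist\big(T,\,l(f(S))\big)=o(T^{-A}).
\]
Since $A\geq k-1$, theorem \ref{crit} for the group $\R$ shows that $l(f(S))$ is dense in $\R$, a contradiction.
\end{proof}

\begin{lemma}\label{contr}
For $T\geq1$ there are $g_T\in S$ with
\[
\|g_T\|=O(e^{-T}T^{n-1}),\qquad\|g_T^{-1}\|=O(e^{T}T^{n-1}).
\]
\end{lemma}
\begin{proof}
Let $r=|F|$. Then $s_i^r\in S\cap N$, and the element
\[
u_T=\prod_{i=1}^k(s_i^r)^{\lfloor c_iT/r^2\rfloor}
\]
satisfies $f(u_T)=-(T/r)\mathbf 1+O(1)$. A subsemigroup of a finite group is a group, so $S$ maps onto $F$. For $\sigma\in F$ choose $a_\sigma,b_\sigma\in S$ with images $\sigma$ and $\sigma^{-1}$. Fix an order on $F$ and put
\[
g_T=\prod_{\sigma\in F}a_\sigma u_Tb_\sigma=\prod_{\sigma\in F}(a_\sigma u_Ta_\sigma^{-1})(a_\sigma b_\sigma)\in S\cap N .
\]
By \eqref{avg}, for every $\chi\in\Delta$,
\[
\log|\chi(g_T)|=rf_\chi(u_T)+O(1)=-T+O(1).
\]
Moreover $g_T$ is a product of $O(T)$ elements of a fixed finite subset of $N$, namely the elements $a_\sigma s_i^ra_\sigma^{-1}$ and $a_\sigma b_\sigma$. A product of $O(T)$ unipotent upper triangular matrices of size at most $n$, taken from a fixed finite set, has entries $O(T^{n-1})$. So does its inverse. Apply this to $\chi(g_T)^{-1}g_T$ on each $V_\chi$.
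\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Fix $x\neq0$ and put $y_T=g_T^{-1}x$. By lemma \ref{contr}, $|y_T|=O(e^TT^{n-1})$. Also $|y_T|\geq|x|/\|g_T\|$, so $\log|y_T|\geq T/2$ for large $T$. Since $g_T\Orb\subset\Orb$, we get from \eqref{rate}
\[
\dist(x,\Orb)\leq\|g_T\|\,\dist(y_T,\Orb)=o(T^{2n-2-A}).
\]
The right hand side tends to zero, so $x\in\overline\Orb$.
\end{proof}

\section{Commuting generators}

\begin{proof}[Proof of theorem \ref{sharp}(1)]
Let $\Orb=Sv$ and let $\mathcal A$ be the real algebra of operators generated by $S$ and the identity. The orbit spans $V$ by \eqref{rate}, so $\mathcal Av=V$. If $g\in\mathcal A$ and $gv=0$, then $gV=\mathcal Agv=0$. Thus $g\mapsto gv$ identifies $\mathcal A$ with $V$ and $S$ with $\Orb$.

The algebra $\mathcal A$ is a product of local algebras. Let $r$ of them have residue field $\R$ and $c$ of them residue field $\C$, so that $2c\leq n$. The group $G$ of units is open and dense in $\mathcal A$. The exponential map is a homomorphism of $\mathcal A$ onto the identity component $G^0$, with discrete kernel isomorphic to $\Z^c$, and $G=G^0\times\{\pm1\}^r$. So $G$ is a group as in section 2, of dimension $n$ and with $\mu=n-c\geq m$.

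Let $h_T$ be the scalar $e^T$ and let $B\subset C\cap G$ be a small closed ball. By \eqref{rate}, for $x\in B$ there is $s\in S$ with $|e^{-T}s-x|=o(T^{-A})$, uniformly in $x$. Near $B$ the norm distance and $d$ are Lipschitz equivalent. Hence $d(h_Tx,S)=o(T^{-A})$, uniformly in $x\in B$. By theorem \ref{crit} the closure of $S$ in $G$ is an open subgroup containing $B$. It therefore contains the positive scalars and, $B$ being arbitrary, all of $C\cap G$. This proves the first claim.

In the complex case multiplication by $i$ commutes with $\mathcal A$, so it agrees with the element of $\mathcal A$ which maps $v$ to $iv$. Then $r=0$ and $G$ is connected, so $S$ is dense in $G$.
\end{proof}

The examples rest on a classical transference argument.

\begin{lemma}\label{bad}
For $p,q\geq1$ there is a real $p\times q$ matrix $\Theta$ such that, for all $N\geq1$, every point of $\R^p/\Z^p$ is within $O(N^{-q/p})$ of a point $\Theta\nu$ with $\nu\in\Z^q\cap[0,N]^q$.
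\end{lemma}
\begin{proof}
There are badly approximable matrices \cite{Sc}, that is, matrices $\Theta$ with $\dist(\Theta\nu,\Z^p)\geq c|\nu|^{-q/p}$ for some $c>0$ and all non-zero $\nu\in\Z^q$. The non-zero vectors of the unimodular lattices
\[
\big\{\big(N^{q/p}(\Theta\nu-\kappa),\ \nu/N\big)\,;\ \nu\in\Z^q,\ \kappa\in\Z^p\big\},\qquad N\geq1,
\]
then have length bounded below. By Minkowski's second theorem, the covering radii of these lattices are bounded by a constant $D$. Approximating $(N^{q/p}\xi,D,\ldots,D)$ by a lattice vector gives $\nu\in[0,2DN]^q$ with $\dist(\Theta\nu-\xi,\Z^p)\leq DN^{-q/p}$. Now rescale $N$.
\end{proof}

\begin{proof}[Proof of theorem \ref{sharp}(2)]
If $k\leq m$, then $A=0$ and the trivial semigroup will do. Let $k>m$. Take for $V$ the algebra $\C^m$ if $n$ is even and $\R\times\C^{m-1}$ if $n$ is odd, with the maximum norm. Let $G$ be its group of units, acting by multiplication, and let $v=(1,\ldots,1)$, so that $\Orb=S$.

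Let $x\in V$ be large and put $T=\log|x|$. After moving $x$ by at most $|x|T^{-A}$ we may assume that all its coordinates satisfy
\begin{equation}\label{coords}
\log|x_i|=T+O(\log T).
\end{equation}
It suffices to find $s\in\overline S$ with $d(s,x)=O(T^{-A})$, since then $|s-x|=O(|x|T^{-A})$.

\medskip
\noindent\textit{Case 1: $n=1$ or $k=m+1$.} Here $A=(k-m)/n$. For $i\leq m$ let $s_i$ have $i$-th coordinate $-e$ and all other coordinates $1$. These elements generate a discrete group $\Lambda$, and $G/\Lambda$ is a connected torus, which we identify with $\R^n/\Z^n$. Choose $s_{m+1},\ldots,s_k\in G$ whose images are the columns of an $n\times(k-m)$ matrix as in lemma \ref{bad}. Multiplying them by elements of $\Lambda$, we arrange that all their coordinates have modulus greater than $1$. Then $S$ has finitely many points in each bounded subset of $V$.

Fix a small $\varepsilon>0$. By the lemma there are integers $0\leq\nu_i\leq\varepsilon T$ and $g\in\Lambda$ such that $s=g\prod_{i>m}s_i^{\nu_i}$ satisfies $d(s,x)=O(T^{-A})$. By \eqref{coords}, all coordinates of $g$ have modulus greater than $1$ if $\varepsilon$ is small enough and $T$ is large. So $g$ is a product of positive powers of $s_1,\ldots,s_m$, and $s\in S$.

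\medskip
\noindent\textit{Case 2: $n\geq2$ and $k\geq m+2$.} Here $A=k-m-1$. Let $l(g)=\frac1m\sum\log|g_i|$ and $H=\ker l$. For $i<m$ let $s_i\in H$ have $i$-th coordinate $-e$, last coordinate $1/e$ and all other coordinates $1$. They generate a discrete group $\Lambda$, and $H/\Lambda$ is a connected torus because the last coordinate is complex. Choose $s_m\in H$ whose image generates a dense subgroup of this torus and whose first $m-1$ coordinates have modulus less than $1$. By lemma \ref{group}, the closed semigroup generated by $s_1,\ldots,s_m$ is a group, so it is $H$.

The other $A+1$ generators are the scalars $e,e^{\theta_1},\ldots,e^{\theta_A}$, where $(\theta_1,\ldots,\theta_A)$ is a $1\times A$ matrix as in lemma \ref{bad}. Adding integers, we make its entries positive. Let $\Sigma$ be the additive monoid generated by $1,\theta_1,\ldots,\theta_A$. It is closed and discrete, so the closure $l^{-1}(\Sigma)$ of $S$ in $G$ is nowhere dense. The lemma with $N=\varepsilon T$ gives $\sigma\in\Sigma$ with $|l(x)-\sigma|=O(T^{-A})$, since $l(x)=T+O(\log T)$. Take $s=e^{\sigma-l(x)}x$.
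\end{proof}

\section{Coarsely dense orbits which are not dense}

In both examples the initial vector encodes an infinite list of points that the orbit has to visit. The letters $k$ and $n$ are used as indices in this section.

\subsection*{A semigroup in dimension two}
Let $S$ be generated by the matrices $a,b$ of theorem \ref{counter}. For $y\neq0$ write $[t,y]$ for the vector $(ty,y)$, and call $t$ its slope. Then
\[
a[t,y]=[2t,\ y/\sqrt2],\qquad b[t,y]=[2t-1,\ -3y].
\]
Let $\omega_1\omega_2\ldots$ be a binary sequence in which the word $10$ occurs infinitely often. Let $t_n\in(0,1)$ have binary expansion $0.\omega_{n+1}\omega_{n+2}\ldots$, and note that $t_n\neq1/2$. Put $v=z_0=[t_0,1]$, and $z_n=az_{n-1}$ or $z_n=bz_{n-1}$ according as $\omega_n=0$ or $\omega_n=1$. Then $z_n=[t_n,y_n]$, where $y_n$ depends only on $\omega_1,\ldots,\omega_n$. Put $Q(x,y)=|x(y-x)|$, so that $Q([t,y])=y^2|t(1-t)|$.

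\begin{lemma}\label{discrete}
If $Q(z_n)\to\infty$, then every bounded set contains only finitely many points of $Sv$.
\end{lemma}
\begin{proof}
For $z=[t,y]$ we have
\begin{equation}\label{Q}
Q(az)=y^2|t|\,|2t-1|,\qquad Q(bz)=18y^2|1-t|\,|2t-1|.
\end{equation}
Call $z$ \textit{outer} if $t\notin[0,1]$. In that case $|2t-1|\geq\max\{|t|,|1-t|\}$. So $a$ and $b$ map outer vectors to outer vectors, do not decrease $Q$ on them, and multiply the modulus of their first coordinate by at least $\sqrt2$.

One of the vectors $az_{n-1}$, $bz_{n-1}$ is $z_n$. The other one, $z_n'$, is outer, and \eqref{Q} gives $Q(z_n')\geq Q(z_n)/18$. The orbit $Sv$ is the union of the sets $Z_n=\{z_n,z_n'\}\cup Sz_n'$, $n\geq1$. We have $Q\geq Q(z_n)/18$ on $Z_n$, so a bounded set meets only finitely many $Z_n$. It meets each of them in a finite set, because of the growth of the first coordinate.
\end{proof}

\begin{lemma}\label{program}
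For $i\geq1$ let $M_i$ be a binary word of length $N_i$, and let $\eta_i\neq0$ and $\varepsilon_i>0$. Suppose $\eta_i^22^{-N_i}\to\infty$. Then $\omega$ can be chosen so that $Q(z_n)\to\infty$ and, for every $i$, the orbit $Sv$ has a point within $\varepsilon_i$ of $[\,0.M_i101010\ldots,\ \eta_i\,]$.
\end{lemma}
\begin{proof}
Suppose $\omega_{q+1}\omega_{q+2}=10$, so that $t_q\in[1/2,3/4]$. For $p\leq n\leq q$ we then have $\min\{t_n,1-t_n\}\geq2^{n-q-2}$ and $y_n^2\geq2^{p-n}y_p^2$. Hence
\begin{equation}\label{block}
Q(z_n)\geq2^{p-q-3}y_p^2\qquad\text{for }p\leq n\leq q.
\end{equation}

Reading the word $U=10$ multiplies $y_n$ by $-3/\sqrt2$, and reading $W=10000$ multiplies it by $-3/4$. The logarithms of $3/\sqrt2$ and $3/4$ have opposite signs and irrational ratio. So the numbers $(-3/\sqrt2)^p(-3/4)^q$ are dense in $\R$, even if $p$ and $q$ are required to exceed any given bound.

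Let $\omega$ be the concatenation of segments $U^{p_i}W^{q_i}M_i$, with $p_i,q_i\geq1$ chosen inductively. We choose $p_i,q_i$ so that the value $\eta_i^*$ of $y_n$ at the beginning of $M_i$ is very close to $\eta_i$; in particular $|\eta_i^*|\geq|\eta_i|/2$. We also require $p_{i+1}$ to be very large. Then the vector $z_n$ at the beginning of $M_i$ is within $\varepsilon_i$ of the prescribed point.

Divide the $i$-th segment into blocks $U$, blocks $W$ and a last block $WM_i$. Each block is followed by the word $10$. Put $\rho_i=(\eta_i^*)^22^{-N_i}$, so that $\rho_i\to\infty$. For $i\geq2$ we have $y_n^2\geq\rho_{i-1}$ at the beginning of the $i$-th segment. Since $U$ increases $|y_n|$ and $W$ decreases it, we have $y_n^2\geq\min\{\rho_{i-1},(\eta_i^*)^2\}$ at the beginning of each block, and $y_n^2\geq(\eta_i^*)^2$ at the beginning of the last one. Applying \eqref{block} to each block gives $Q(z_n)\geq2^{-8}\min\{\rho_{i-1},\rho_i\}$ throughout the segment.
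\end{proof}

\begin{proof}[Proof of theorem \ref{counter}(1)]
Let $z=(X,Y)\in\Z^2$ with $Y\neq0$. Put $\tau=X/Y$ and let $j\geq0$ be minimal with $|\tau|\leq2^j$. Put $w=a^j$ if $\tau\geq0$ and $w=a^jb$ if $\tau<0$. On slopes $w$ acts by an affine map with derivative at most $2^{j+1}$, and $\tau$ is the image of some $\tau'\in[0,1]$. The second coordinate is multiplied by a number whose square is at most $9\cdot2^{-j}$.

Choose $N$ with $8|Y|\leq2^N<16|Y|$, and a word $M$ of length $N$ such that $t'=0.M1010\ldots$ is within $2^{-N}$ of $\tau'$. The image $t$ of the slope $t'$ under $w$ satisfies $|t-\tau|\leq2^j/(4|Y|)$. If $j=0$, put $Y^*=Y$. If $j>0$, then $|\tau|>2^{j-1}$, so $|t/\tau-1|\leq1/(2|Y|)$, and we put $Y^*=X/t$. In both cases $[t,Y^*]$ is within distance $1$ of $z$, and $|Y^*|\geq2|Y|/3$. Write $[t,Y^*]=w[t',\eta]$. Then
\[
\eta^22^{-N}\geq\frac{4Y^2}{9}\cdot\frac{2^j}{9}\cdot\frac1{16|Y|}=\frac{2^j|Y|}{324}\geq\frac{\max\{|X|,|Y|\}}{324}.
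\]
Enumerate the points $z$ and apply lemma \ref{program} to the corresponding $M$, $\eta$ and $\varepsilon=1/\|w\|$. The resulting orbit comes within distance $2$ of every $z$, so it is coarsely dense. Lemma \ref{discrete} completes the proof.
\end{proof}

\subsection*{A polycyclic group}
Let $M=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, with eigenvalues $\lambda=(3+\sqrt5)/2$ and $\lambda^{-1}$. Fix $\alpha,\beta>0$ with $\alpha/\beta$ irrational and $\alpha+\beta\leq1/4$. Let $\Gamma$ consist of the maps
\[
(x,x',y)\mapsto\pm e^{\alpha i-\beta j}\,(M^ix+yc,\ M^jx'+yc',\ y)
\]
of $\R^2\times\R^2\times\R$, where $i,j\in\Z$ and $c,c'\in\Z^2$. This group is isomorphic to $\{\pm1\}\times(\Z^2\rtimes_M\Z)^2$, so it is polycyclic and metabelian.

Write $\|p\|$ for the Euclidean distance from $p\in\R^2/\Z^2$ to $0$. We shall add up homoclinic points of $M$, a standard way to build orbits with prescribed pieces; compare \cite{LS}.

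\begin{lemma}\label{homoclinic}
For $p\in\R^2/\Z^2$ and an integer $N\geq1$ there is $q\in\R^2/\Z^2$ with $\|q-p\|\leq2\lambda^{-N}$ and $\|M^iq\|\leq2\lambda^{N-|i|}$ for all $i\in\Z$.
\end{lemma}
\begin{proof}
Let $\pi_\pm$ be the orthogonal projections onto the eigenlines of $M$ for $\lambda^{\pm1}$. Represent $M^{-N}p$ and $M^Np$ by vectors $\xi$ and $\xi'$ of length at most $1$. Then $u=M^N\xi$ and $u'=M^{-N}\xi'$ both represent $p$. So $u-u'\in\Z^2$, and $|u-u'|\leq2\lambda^N$. Let $q$ be the common class of $\pi_+(u-u')$ and $-\pi_-(u-u')$. The first representative gives the bound on $\|M^iq\|$ for $i\leq0$, and the second gives it for $i\geq0$. Finally $|\pi_+(u-u')-u|\leq|\pi_-u|+|\pi_+u'|\leq2\lambda^{-N}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{counter}(2)]
Enumerate the integer points $(X_k,X_k',Y_k)$, $k\geq1$, of $\R^2\times\R^2\times\R$ whose last coordinate is at least $100$. Put $N_k=\lceil\log Y_k/\log\lambda\rceil$ and $L_k=N_k+2$. Then $L_k\leq2\log Y_k$. There are pairs $(i,j)$ with both entries arbitrarily large and $\alpha i-\beta j$ in any given interval. So we can choose positive integers $i_k,j_k$ inductively such that
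\[
y_k:=e^{\alpha i_k-\beta j_k}\in[Y_k,Y_k+1]
\]
and, for all $l<k$,
\begin{gather}
\min\{i_k-i_l,\ j_k-j_l\}\geq N_k+N_l+k+l,\label{gap}\\
\alpha(i_k-L_k)-\beta(j_l+L_l)>1,\qquad\alpha(i_l+L_l)-\beta(j_k-L_k)<-1.\label{cross}
\end{gather}
Let $q_k$ and $q_k'$ be given by lemma \ref{homoclinic} for $N=N_k$ and the classes of $X_k/y_k$ and $X_k'/y_k$. By \eqref{gap} the series
\[
t=\sum_kM^{-i_k}q_k,\qquad t'=\sum_kM^{-j_k}q_k'
\]
converge in $\R^2/\Z^2$. Lift $t,t'$ to $\R^2$ and put $v=(t,t',1)$.

\medskip
\noindent\textit{The orbit is coarsely dense.} By \eqref{gap},
\[
\|M^{i_k}t-X_k/y_k\|\leq2\lambda^{-N_k}+\sum_{l\neq k}2\lambda^{-N_k-k-l}\leq3\lambda^{-N_k}\leq3/Y_k .
\]
The same holds for $\|M^{j_k}t'-X_k'/y_k\|$. Taking $(i,j)=(i_k,j_k)$ and suitable $c,c'$, we obtain a point of $\Gamma v$ whose three components are within $4$, $4$ and $1$ of $X_k$, $X_k'$ and $Y_k$. Since $\Gamma v=-\Gamma v$, the orbit is coarsely dense.

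\medskip
\noindent\textit{The orbit is not dense.} Suppose $|i-i_k|>L_k$ for all $k$. Then the integers $|i-i_k|-N_k$ are at least $3$. Each value is taken at most twice, because the sequences $i_k-N_k$ and $i_k+N_k$ are strictly increasing. Hence
\[
\|M^it\|\leq4\sum_{r\geq3}\lambda^{-r}<1/2 .
\]
The same argument applies to $t'$. Now consider the non-empty open set
\[
\Omega=\{(x,x',y)\,;\ e^{-1}<y<e,\ \|x/y\|>1/2,\ \|x'/y\|>1/2\}.
\]
If a point of $\Gamma v$ with parameters $i,j$ lies in $\Omega$, then $|\alpha i-\beta j|<1$, and there are $k,l$ with $|i-i_k|\leq L_k$ and $|j-j_l|\leq L_l$. The case $k\neq l$ is excluded by \eqref{cross}. If $k=l$, then
\[
\alpha i-\beta j\geq\log Y_k-L_k/4\geq\tfrac12\log Y_k>1,
\]
which is also impossible. So $\Gamma v$ does not meet $\Omega$.
\end{proof}

\section{Open problems and remarks}

1) Taking products with a finitely generated dense subgroup of $\R^*$, we obtain from theorem \ref{counter} coarsely dense orbits which are not dense for finitely generated semigroups in every dimension $n\geq2$, and for polycyclic groups in every dimension $n\geq5$.

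\medskip

2) The statement about cones in theorem \ref{sharp} does not extend to nilpotent groups. Write the points of $\R^4$ with positive first coordinate as $e^t(1,x,y,z)$, and put $\Phi=t+z+xy$. In the coordinates $(t,x,y,z)$ consider the maps
\begin{align*}
g_{\tau,p,q}&:(t,x,y,z)\mapsto(t+\tau,\ x+p,\ y+q,\ z-py-qx-pq-\tau),\\
u&:(t,x,y,z)\mapsto(t,\ x,\ y+x,\ z).
\end{align*}
They are scalar multiples of unipotent lower triangular linear maps of $\R^4$, so they generate a nilpotent group. The maps $g_{\tau,p,q}$ form a group isomorphic to $\R^3$ and preserve $\Phi$, while $u$ increases $\Phi$ by $x^2$. Let $S$ be generated by $u$ and by finitely many $g_{\tau,p,q}$ which generate a dense subsemigroup of $\R^3$. In our half space, the closure of the orbit of $(1,0,0,0)$ is $\{\Phi\geq0\}$. Let $C$ be the open cone $|x|<1$, $|y|<1$, $1<z<2$. The orbit is dense in $C$ outside a bounded set, but its closure contains no point of $C$ with $t<-3$.

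\medskip

3) Question 2 of \cite{AM} asks for finitely many rays with the following property: a finitely generated commutative linear semigroup with an orbit coarsely dense along these rays must have a somewhere dense orbit. No such rays exist if $n\geq2$. Indeed, let the rays pass through $x_1,\ldots,x_r$, and choose a basis in which no coordinate of any $x_i$ vanishes. Let $\rho(x)$ be the modulus of the ratio of the first two coordinates of $x$. Choose $v$ with non-zero coordinates and $\rho(v)<\rho(x_i)$ for all $i$. Let $g_i$ be the diagonal matrix with $g_iv=x_i$, and let $S$ be generated by the $g_i$ and the scalars $2$ and $1/3$. The closure of $Sv$ contains all the rays. But the elements of $S$ multiply $\rho$ by numbers from a closed discrete subset of $[1,\infty)$, so every orbit of $S$ is nowhere dense.

\medskip

We have not settled the following two questions.

\medskip

\noindent\textit{Question 1.} What is the optimal exponent in theorem \ref{main} for noncommuting generators? By theorems \ref{main} and \ref{sharp} it lies between $A(n,k)$ and $\max\{k-1,2n-2\}$.

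\medskip

\noindent\textit{Question 2.} Is every coarsely dense orbit of a finitely generated subgroup of $GL_n(\R)$ dense when $n=2$, $3$ or $4$?

\end{document}
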